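\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\def\ZZ{\mathbb Z}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\GIv{G_{(v,I)}}
\def\Gom{G_{\omega+}}
\def\omG{G_{\omega-}}

\keywords{scale function, compression semigroup, translation length, tree ends}

\begin{document}

\title[Scale-multiplicative semigroups and cones]
{Scale-multiplicative semigroups and cones in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumgartner, Ramagge and Willis classified the maximal scale-multiplicative semigroups in closed groups of tree automorphisms that are $2$-transitive on ends. A short, elementary proof of their theorem is given by showing that each of these semigroups either fixes an end or consists of all elements that map a cone in the tree into itself.
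\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Willis~\cite{Willis94} attached to each element $g$ of a totally disconnected, locally compact group $G$ a positive integer, its \emph{scale}. By~\cite[Theorem~3.1]{Willis01} it may be defined as
\begin{equation}
\label{eq:scale}
s(g):=\min_V\,[gVg^{-1}:gVg^{-1}\cap V],
\end{equation}
where $V$ ranges over the compact, open subgroups of $G$. A semigroup $\cS\subseteq G$ is \emph{scale-multiplicative} if $s(gh)=s(g)s(h)$ for all $g,h\in\cS$.

Baumgartner, Ramagge and Willis~\cite{BRW} proposed the maximal such semigroups as a source of geometry for $G$, an idea pursued further in~\cite{PRW} and~\cite{Bywaters}. Their main result, \cite[Theorem~4.11]{BRW}, lists these semigroups when $G$ is a closed group of automorphisms of a semi-homogeneous tree and is $2$-transitive on ends. Their proof, which is the only one we know of, takes a formula for the scale from~\cite{BW} and so reduces the problem to one about translation lengths. It then examines products according to whether the factors are elliptic or hyperbolic and, for two hyperbolic factors, according to three relative positions of the axes. Semigroups of elliptic elements need a separate argument, based on a theorem of Tits~\cite{Tits}.

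This paper gives a simpler proof of the same result, which appears below as Theorem~\ref{thm:main}. We keep the plan of~\cite{BRW}: pass to translation length, and then intersect minimal sets. What is new is that three of the four types of semigroup are written in the single form $\{g\in G: g.C\subseteq C\}$, where $C$ is a cone in the tree. Such a set is visibly a semigroup, and one lemma about it replaces the case analysis of products. The scale is computed by counting, directly from~\eqref{eq:scale}, so that tidy subgroups are not needed. The only result assumed is the standard description of a single tree automorphism. Other citations record where ideas come from.

Throughout, $T$ is a locally finite tree, regarded as a metric space with edges of length~$1$, and $G$ is a subgroup of $\operatorname{Aut}(T)$. The set of ends is $\partial T$, and $G_x$ is the fixator of a point, oriented edge or end~$x$. Semigroups are non-empty.

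\section{Additive semigroups}
\label{sec:additive}

This section describes the semigroups on which translation length is additive. No assumption is made about $G$.

The \emph{translation length} and the \emph{minimal set} of an automorphism $g$ are
$$
\ell(g):=\min_{x\in T}d(x,g.x)\quad\text{and}\quad \min(g):=\{x\in T: d(x,g.x)=\ell(g)\}.
$$
The following facts are standard, see~\cite[Proposition~3.2]{Tits} or~\cite[Section~I.6.4]{Serre}. If $\ell(g)=0$, then $g$ is \emph{elliptic}, and $\min(g)$ is either a subtree or the midpoint of an edge that $g$ inverts. Otherwise $g$ is \emph{hyperbolic}, and $\min(g)$ is a line, the \emph{axis}, which $g$ translates through $\ell(g)$ from its repelling end $\epsilon_-(g)$ towards its attracting end $\epsilon_+(g)$. In both cases $\min(g^{-1})=\min(g)$, the segment $[x,g.x]$ meets $\min(g)$ for every $x\in T$, and $d(x,g^n.x)/n\to\ell(g)$.

A semigroup $\cS\subseteq G$ will be called \emph{additive} if $\ell(gh)=\ell(g)+\ell(h)$ for all $g,h\in\cS$. The examples singled out in~\cite{BRW} are defined next.

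\begin{definition}
\label{def:types}
Let $v$ be a vertex and let $I$ be a non-empty, proper subset of the oriented edges that terminate at $v$. Let $I^*$ consist of the oriented edges that start at $v$ and whose reverses are not in $I$. Then $\GIv$ is the set of $g\in G$ with $v\in\min(g)$ such that either $g$ is elliptic and $g.I=I$, or $g$ is hyperbolic and its axis, oriented in the direction of translation, enters $v$ through $I$ and leaves through $I^*$.

For $\omega\in\partial T$, the set $G_{\omega\pm}$ consists of the elliptic elements of $G_\omega$ and the hyperbolic elements of $G$ with $\epsilon_\pm(g)=\omega$.
\end{definition}

Semigroups that fix an end are easily understood. If $v_0,v_1,\dots$ are the vertices of a ray in $\omega$, then each $g\in G_\omega$ satisfies $g.v_n=v_{n+\beta(g)}$ for some integer $\beta(g)$ and all large $n$. The map $\beta\colon G_\omega\to\ZZ$ is a homomorphism, the Busemann character, and
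$$
\ell(g)=|\beta(g)|,\qquad G_{\omega\pm}=\{g\in G_\omega:\pm\beta(g)\geq0\}.
$$
Since $|a+b|=|a|+|b|$ exactly when $ab\geq0$, we have the following.

\begin{lemma}
\label{lem:ends}
The sets $\Gom$ and $\omG$ are additive semigroups, and every additive semigroup in $G_\omega$ lies in one of them. \qed
\end{lemma}

The remaining examples will be treated together.

\begin{definition}
A \emph{branch} at a point $x\in T$ is a connected component of $T\setminus\{x\}$. A \emph{cone} with \emph{apex} $x$ is a set $C\neq T$ that is the union of $\{x\}$ and some, possibly none, of the branches at $x$. Its \emph{compression semigroup} is
$$
\cS_C:=\{g\in G: g.C\subseteq C\}.
$$
\end{definition}

The name is borrowed from the theory of Lie semigroups~\cite{HN}. Note that $G_x=\cS_{\{x\}}$. The following observation will be used three times.
\begin{equation}
\label{eq:branch}
\text{If $Y\subseteq T$ is connected and $g^{-1}.x\notin Y$, then $g.Y$ lies in one branch at $x$.}
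\end{equation}
The next lemma is the key to the proof. It is a variant of the familiar test for an edge to lie on an axis, compare~\cite[Lemme~3.1]{Tits}, and it applies to elliptic and hyperbolic elements alike.

\begin{lemma}
\label{lem:cone}
Let $C$ be a cone with apex $x$.
\begin{enumerate}
\item If $g\in G$ moves $x$, then $g\in\cS_C$ if and only if $g.x\in C$ and $g^{-1}.x\notin C$.
\item The semigroup $\cS_C$ is additive, and $x\in\min(g)$ for every $g\in\cS_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $g.C\subseteq C$. Then $g.x\in C$. Every point of $C$ other than $x$ is interior to $C$, and $x$ is not. If $g^{-1}.x$ were in $C$, then $x$ would be interior to $g.C$ and hence to $C$. Therefore $g^{-1}.x\notin C$. Conversely, if $g^{-1}.x\notin C$, then $g.C$ lies in the branch containing $g.x$, by~\eqref{eq:branch}. This branch lies in $C$ when $g.x\in C$.

(2) Let $g,h\in\cS_C$. Then $h.x\in C$ while, by~(1), $g^{-1}.x$ is either $x$ or outside $C$. Hence $x\in[g^{-1}.x,h.x]$, and so
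$$
d(x,gh.x)=d(g^{-1}.x,h.x)=d(x,g.x)+d(x,h.x).
$$
In particular $d(x,g^n.x)=n\,d(x,g.x)$, whence $\ell(g)=d(x,g.x)$. Both claims follow.
\end{proof}

Denote by $C(v,I)$ the cone formed by $v$ and the branches that the edges in $I^*$ enter. Every cone with apex a vertex $v$, apart from $\{v\}$, has this form.

\begin{corollary}
\label{cor:GvI}
If $C=C(v,I)$, then $\GIv=\cS_C$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cone}(2), only elements $g$ with $v\in\min(g)$ need be considered. If $g$ is elliptic, then it permutes the finitely many branches at $v$, so that $g.C\subseteq C$ is equivalent to $g.I=I$. If $g$ is hyperbolic, then Lemma~\ref{lem:cone}(1) is the required statement.
\end{proof}

Lemma~\ref{lem:cone} also yields a classical inequality, compare~\cite[Section~I.6.5]{Serre} and~\cite[Section~1]{CM}, by the usual ping-pong argument.

\begin{lemma}
\label{lem:disjoint}
If $g,h\in G$ have disjoint minimal sets, then $\ell(gh)>\ell(g)+\ell(h)$.
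\end{lemma}

\begin{proof}
Let $x$ be an interior point of the shortest segment joining $\min(g)$ to $\min(h)$. These sets lie in different branches at $x$, say $A$ and $B$ respectively. Since $[x,g^{\pm1}.x]$ meets $\min(g)$, we have $g^{\pm1}.x\in A$, and so $g.(T\setminus A)\subseteq A$ by~\eqref{eq:branch}. Similarly, $h^{\pm1}.x\in B$ and $h.(T\setminus B)\subseteq B$. Hence $gh$ maps the cone $A\cup\{x\}$ into itself, and Lemma~\ref{lem:cone}(2) gives
\[
\ell(gh)=d(x,gh.x)=d(g^{-1}.x,h.x)=d(x,g.x)+d(x,h.x)>\ell(g)+\ell(h).\qedhere
\]
\end{proof}

It is shown next that the examples account for all additive semigroups. The first paragraph of the proof is the standard argument for the Helly property of trees.

\begin{prop}
\label{prop:additive}
Every additive semigroup $\cS\subseteq G$ is contained in some $G_{\omega\pm}$, in some $\GIv$, or in $G_x$, where $x$ is a vertex or the midpoint of an edge inverted by~$G$.
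\end{prop}

\begin{proof}
Fix a vertex $u$ and, for $g\in\cS$, let $p_g$ be the point of $\min(g)$ nearest to $u$. It is a vertex or the midpoint of an edge that $g$ inverts. Given $g,h\in\cS$, Lemma~\ref{lem:disjoint} provides $y\in\min(g)\cap\min(h)$, and $[u,y]$ passes through both $p_g$ and $p_h$. Hence the segments $[u,p_g]$ are nested, and
$$
p_h\in[p_g,y]\subseteq\min(g)\quad\text{whenever } d(u,p_h)\geq d(u,p_g).
$$

If the distances $d(u,p_g)$ are unbounded, then the union of the segments is a ray, and every $\min(g)$ contains a subray of it. Then $\cS$ fixes an end and Lemma~\ref{lem:ends} applies.

Otherwise some $x=p_f$ is farthest from $u$, and $x\in\min(g)$ for every $g\in\cS$. For $g,h\in\cS$, additivity now reads
$$
d(g^{-1}.x,h.x)=\ell(gh)=\ell(g)+\ell(h)=d(g^{-1}.x,x)+d(x,h.x).
$$
Thus no branch at $x$ meets both $\cS.x$ and $\cS^{-1}.x$. Let $C$ be the union of $\{x\}$ and the branches that meet $\cS.x$. If $C=\{x\}$, then $\cS\subseteq G_x$. If not, then some $g\in\cS$ moves $x$ and has $g^{-1}.x\notin C$, so that $C$ is a cone.

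Let $g\in\cS$ and let $B$ be a branch in $C$, containing $h.x$ say, with $h\in\cS$. Since $g^{-1}.x\notin B$, observation~\eqref{eq:branch} shows that $g.B$ lies in the branch containing $gh.x$, and hence in $C$. Also $g.x\in C$. Therefore $\cS\subseteq\cS_C$. Finally, $x$ is a vertex, for otherwise $f$ would interchange the two branches at $x$, exactly one of which lies in $C$. Hence $\cS_C$ is some $G_{(x,I)}$, by Corollary~\ref{cor:GvI}.
\end{proof}

\section{Groups acting $2$-transitively on ends}
\label{sec:transitive}

In this section $T$ is semi-homogeneous, that is, the valencies along any path are alternately $q_0+1$ and $q_1+1$, and $q_0,q_1\geq2$. The group $G$ is closed in $\operatorname{Aut}(T)$, so that fixators of points are compact and open, and $G$ is $2$-transitive on $\partial T$. We show that the scale-multiplicative semigroups are the additive ones and then deduce the classification.

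Two known consequences of $2$-transitivity are needed, compare~\cite[Lemma~3.1.1]{BM} and~\cite[Proposition~4.4]{BRW}.

\begin{lemma}
\label{lem:transitive}
\begin{enumerate}
\item For each vertex $v$, the group $G_v$ is transitive on every sphere of integer radius about $v$.
\item Every ordered pair of distinct ends is $(\epsilon_+(g),\epsilon_-(g))$ for some hyperbolic $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w_1,w_2\neq v$ be equidistant from $v$, and extend $[v,w_i]$ to a ray with end $\omega_i$. Choose an end $\omega$ in a branch at $v$ containing neither $w_i$, and $g\in G_\omega$ with $g.\omega_1=\omega_2$. We may assume that $\beta(g)=0$. Indeed, if $\beta(g)\neq0$, then $g$ is hyperbolic and fixes an end $\eta\neq\omega$. Choose $k\in G_\omega$ with $k.\eta=\omega_2$, and replace $g$ by the commutator $kg^{-1}k^{-1}g$, which still sends $\omega_1$ to $\omega_2$.

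Now $g$ fixes a vertex $u$ on the ray $[v,\omega[$ and maps $[u,\omega_1[$ onto $[u,\omega_2[$. Both of these rays pass through $v$, and so $g.v=v$ and $g.w_1=w_2$.

(2) Let $v$ and $w$ be adjacent. By~(1), some $g\in G_v$ moves $w$ and some $h\in G_w$ moves $v$. The midpoint of $[v,w]$ separates their fixed sets, so $gh$ is hyperbolic by Lemma~\ref{lem:disjoint}. By $2$-transitivity, a conjugate of $gh$ has the prescribed ends.
\end{proof}

The formula that follows is obtained in~\cite{BRW} from~\cite[Lemma~31]{BW}. The lower bound in the direct proof given here follows the easy half of M\"oller's spectral radius formula~\cite[Theorem~7.7]{Moller}.

\begin{prop}
\label{prop:scale}
Put $c:=\sqrt{q_0q_1}$. Then $s(g)=c^{\ell(g)}$ for every $g\in G$. Since $c>1$, a semigroup in $G$ is scale-multiplicative if and only if it is additive.
\end{prop}

\begin{proof}
An elliptic element lies in a compact, open subgroup and so has scale $1$. Let $g$ be hyperbolic and write $\ell=\ell(g)$, which is even if $q_0\neq q_1$. Each oriented edge then begins exactly $c^{n\ell}$ paths of length $n\ell+1$ without backtracking. In particular, a sphere of radius $n\ell$ about a vertex has at least $c^{n\ell}$ points. For a compact, open subgroup $V$, the index in~\eqref{eq:scale} equals $m:=[V:V\cap g^{-1}Vg]$.

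Take first $V=G_e$, where $e$ is an edge of the axis oriented towards $\epsilon_-(g)$. Then $m$ is the size of the $V$-orbit of $g^{-1}.e$. Each edge in this orbit is the last edge of a path of length $\ell+1$ that begins with $e$. Hence $s(g)\leq m\leq c^\ell$.

Now let $V$ be arbitrary and let $v$ be a vertex on the axis. By the definition of $m$, there is a set $F$ of $m$ elements with $Vg^{-1}\subseteq FV$, whence $Vg^{-n}\subseteq F^nV$ for all $n\geq1$. By compactness, $V.v$ is finite and $G_v\subseteq KV$ for some finite $K$. By Lemma~\ref{lem:transitive}(1), the sphere of radius $n\ell$ about $v$ is $G_vg^{-n}.v$, which is contained in $KF^nV.v$. Hence $c^{n\ell}\leq|K|\,|V.v|\,m^n$ for all $n$, and $m\geq c^\ell$.
\end{proof}

The theorem of Baumgartner, Ramagge and Willis can now be proved.

\begin{theorem}
\label{thm:main}
Let $G$ be a closed group of automorphisms of a locally finite, semi-homogeneous tree $T$ whose valencies are at least $3$, and assume that $G$ is $2$-transitive on $\partial T$. Then each of the following is a maximal scale-multiplicative semigroup, and every scale-multiplicative semigroup in $G$ lies in one of them:
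\begin{enumerate}
\item $G_p$, where $p$ is the midpoint of an edge inverted by an element of $G$;
\item $G_v$, where $v$ is a vertex;
\item $\GIv$, where $v$ and $I$ are as in Definition~\ref{def:types};
\item $\Gom$ and $\omG$, where $\omega$ is an end.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:scale}, `scale-multiplicative' may be replaced by `additive'. The sets of types (1)--(3) are compression semigroups of cones, and so all the listed sets are additive semigroups by Lemmas~\ref{lem:ends} and~\ref{lem:cone}. Every additive semigroup lies in one of them by Proposition~\ref{prop:additive}. It remains to show that $\cM\subseteq\cM'$ implies $\cM=\cM'$ when both are on the list.

Suppose that $\cM=G_x$ is of type (1) or (2). It permutes the branches at $x$ transitively, by an inversion or by Lemma~\ref{lem:transitive}(1), and so fixes no end and no point other than $x$. Hence $\cM'=\cS_C$ for a cone $C$, whose apex is $x$ by Lemma~\ref{lem:cone}(2). This cone is $G_x$-invariant and omits a branch, so $C=\{x\}$ and $\cM'=\cM$.

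To a semigroup of type (3) or (4) attach a non-empty, proper subset $P$ of $\partial T$: the set of ends of $C(v,I)$ for $\GIv$, the set $\{\omega\}$ for $\Gom$, and $\partial T\setminus\{\omega\}$ for $\omG$. By Definition~\ref{def:types}, a hyperbolic $g\in G$ belongs to the semigroup exactly when $\epsilon_+(g)\in P$ and $\epsilon_-(g)\notin P$. If $\cM$ is of one of these types, then Lemma~\ref{lem:transitive}(2) shows that its hyperbolic elements realize every pair in $P\times(\partial T\setminus P)$. Hence $\cM'$ is also of type (3) or (4), and its set $P'$ contains $P$ and is disjoint from $\partial T\setminus P$. Thus $P'=P$.

Finally, $P$ determines the semigroup. This is clear when $P$ or its complement is a single end, which happens precisely for type~(4). For type~(3) it may be assumed that $|I^*|\geq2$: if $I^*=\{e\}$ with $e=(v,w)$, then $\GIv=G_{(w,\{e\})}$, because both consist of the elements that fix $e$ or translate along it. When $|I^*|\geq2$, the cone $C(v,I)$ is the union of the lines having both ends in $P$, and the cone determines $\GIv$ by Corollary~\ref{cor:GvI}.
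\end{proof}

\begin{remark}
Since $P$ is the set of attracting ends of the hyperbolic elements of the semigroup, the last paragraph also shows that each semigroup of type~(3) arises from exactly one pair $(v,I)$ with $|I^*|\geq2$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The proof separates the roles of the hypotheses. The list in Theorem~\ref{thm:main} comes from the geometry of the tree alone, since Proposition~\ref{prop:additive} holds for every group of automorphisms of a locally finite tree. The topology of $G$ is used only to compute the scale, and $2$-transitivity is used only through Lemma~\ref{lem:transitive}.

For other groups acting on trees, the scale need not be determined by translation length; see~\cite{Bywaters} and~\cite{CFT} for calculations of it. Section~\ref{sec:additive} still describes the additive semigroups in such groups, but it does not decide which semigroups are scale-multiplicative.

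\end{document}
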